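\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,cite}
\usepackage[hidelinks]{hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The compressible PNPNS system with slowly growing pressure]{Global weak solutions for the compressible Poisson-Nernst-Planck-Navier-Stokes system with slowly growing pressure and mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global finite energy weak solutions, for large data, of the three-dimensional compressible Poisson-Nernst-Planck-Navier-Stokes system. Marroquin and Wang did so for the pressure $a\rho^\gamma$ with $\gamma>3/2$, in smooth domains, with blocked ions and a Robin condition for the potential. Our theorem covers every $\gamma>9/8$, and it reaches the exponent $9/8$ up to a logarithm: the pressure may grow like $\rho^{9/8}\ln^5\rho$. To our knowledge, this last case is new even without ions. The domain need only be Lipschitz, and the diffusivities and the permittivity need only be measurable. The potential may satisfy Dirichlet, Robin or mixed conditions. Each of any number of ionic species may be blocked, or prescribed on part of the Dirichlet boundary, with no equilibrium assumption on the data. The proof rests on a bound for the convective flux of the ions that does not use the boundary conditions for the ions or the potential, and on a local logarithmic bound for the momentum.
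\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, filled with a viscous compressible fluid that carries $N$ species of ions. The compressible Poisson-Nernst-Planck-Navier-Stokes (PNPNS) system reads
\begin{align}
&\partial_t\rho+\div(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p(\rho)=\div\mathbb S-\sum_{j=1}^N\nabla c_j-q\nabla\Phi,\label{mom}\\
&\partial_tc_j+\div(c_ju)=\div\big(D_j(\nabla c_j+z_jc_j\nabla\Phi)\big),\quad j=1,\dots,N,\label{NP}\\
&-\div(\kappa\nabla\Phi)=q:=\sum_{j=1}^Nz_jc_j.\label{Poi}
\end{align}
The unknowns are the density $\rho$, the velocity $u$, the concentrations $c_j$ and the electrostatic potential $\Phi$. The viscous stress is $\mathbb S=\lambda(\div u)\mathbb I+\mu(\nabla u+\nabla u^\top)$, with constants $\mu>0$ and $\lambda+\frac23\mu\ge0$. The charges $z_j$ are real numbers. The diffusivities $D_j(x)$ and the permittivity $\kappa(x)$ are measurable and lie between two positive constants. We assume that $p\in C^1[0,\infty)\cap C^2(0,\infty)$, $p(0)=0$, $p'>0$ on $(0,\infty)$, and that there are $a,\gamma^*>0$ with
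\begin{equation}\label{press}
p'(z)\ge a\,z^{1/8}\ln^5z,\qquad zp'(z)\le\gamma^*p(z)\qquad\text{for all large }z.
\end{equation}
The main examples are
\[
p(\rho)=a\rho^\gamma\ \text{ with }\gamma>\tfrac98,\qquad\text{and}\qquad p(\rho)=a\rho^{9/8}\ln^5(e+\rho).
\]

Let $\Gamma_j\subset\Gamma_D\subset\partial\Omega$, $j=1,\dots,N$, be closed sets, any of which may be empty. With $\nu$ the outer normal, we impose
\begin{align}
&(\rho,\rho u,c_j)|_{t=0}=(\rho_0,m_0,c_j^0),\qquad u|_{\partial\Omega}=0,\label{ic}\\
&c_j=\bar c_j\ \text{ on }\Gamma_j,\qquad D_j(\partial_\nu c_j+z_jc_j\partial_\nu\Phi)=0\ \text{ on }\partial\Omega\setminus\Gamma_j,\label{bcc}\\
&\Phi=W\ \text{ on }\Gamma_D,\qquad \kappa\partial_\nu\Phi+\tau\Phi=V\ \text{ on }\partial\Omega\setminus\Gamma_D.\label{bcp}
\end{align}
Thus $\Gamma_D$ represents the electrodes, and the wall is selective for the $j$-th species on $\Gamma_j$ and blocking elsewhere. The boundary data do not depend on time and satisfy
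\begin{equation}\label{bdata}
\begin{gathered}
W\in C^2(\R^3),\qquad \bar c_j\ \text{is positive and Lipschitz on }\overline\Omega,\\
V,\tau\in L^\infty(\partial\Omega),\qquad\tau\ge0,\qquad |\Gamma_D|+\int_{\partial\Omega}\tau\,dS>0.
\end{gathered}
\end{equation}

For an incompressible fluid, large weak solutions in three dimensions with blocked ions were obtained by Schmuck \cite{Sch} under a Neumann condition for the potential, and by Fischer and Saal \cite{FS} under a Robin condition. Constantin and Ignatova \cite{CI} treated blocking and selective walls with a Dirichlet potential in two dimensions. The three-dimensional results with a Dirichlet potential that we know of concern small data \cite{Ry,CIL1}, or strong solutions with all concentrations prescribed and with either two species or equal diffusivities \cite{CIL2}. Lee \cite{Le} discusses why the Dirichlet condition is harder than the Robin condition.

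For the compressible system, the closest result is that of Marroquin and Wang \cite[Theorem 1.1]{MW}. They proved global existence of finite energy weak solutions when $p=a\rho^\gamma$ with $\gamma>3/2$, $\Omega$ is smooth, $\kappa$ is constant and $\Gamma_D=\emptyset$. Density dependent viscosities on the torus are studied in \cite{BKT}, and a different model of compressible electrolytes in \cite{DDGG}.

The restriction $\gamma>3/2$ comes from the theory of Lions \cite{L} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for the Navier-Stokes equations. For those equations it was recently lowered to $\gamma>4/3$ by Hong, Peng and Zhu \cite{HPZ}, and to $\gamma>9/8$ by Liu and Zhang \cite{LZ}. The latter work concerns unforced flow in $\R^3$. It requires a bound for the momentum in $L^2_tH^{-1+\sigma}_x$ with $\sigma>0$, and the range of $\sigma$ obtained there is empty at $\gamma=9/8$.

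\subsection{Main results}

Write $Q_T=(0,T)\times\Omega$ and
\[
\sigma(z)=z\ln z-z+1,\qquad\mathcal P(z)=z\int_1^z\frac{p(s)}{s^2}\,ds,\qquad\ell_j=\ln\bar c_j.
\]
The function $\mathcal P$ is bounded below, and $\mathcal P(z)\ge p(z/2)\ge2^{-\gamma^*}p(z)$ for large $z$. Let $H$ and $H_j$ be the spaces of functions in $H^1(\Omega)$ whose trace vanishes on $\Gamma_D$ and on $\Gamma_j$, respectively. Then $H\subset H_j$. By \eqref{bdata}, the form
\[
\fa(v,w)=\int_\Omega\kappa\nabla v\cdot\nabla w\,dx+\int_{\partial\Omega}\tau vw\,dS
\]
is coercive on $H$. We call $\Phi\in W+H$ the \emph{potential} of $q\in L^1(\Omega)$ if
\begin{equation}\label{pot}
\fa(\Phi,w)=\int_\Omega qw\,dx+\int_{\partial\Omega}Vw\,dS\qquad\text{for all }w\in H\cap L^\infty(\Omega).
\end{equation}
It is unique. If $q\in L^2(\Omega)$, it exists and \eqref{pot} holds for all $w\in H$. The initial data are only required to have finite energy:
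\begin{equation}\label{idata}
\begin{cases}
\rho_0\ge0,\quad m_0=0\text{ where }\rho_0=0,\quad p(\rho_0),\ |m_0|^2/\rho_0\in L^1(\Omega),\\
c_j^0\ge0,\quad\sigma(c_j^0)\in L^1(\Omega),\quad q^0=\sum_jz_jc_j^0\text{ has a potential }\Phi^0.
\end{cases}
\end{equation}

A \emph{finite energy weak solution} of \eqref{mass}--\eqref{bcp} on $[0,T]$ is a family $(\rho,u,c_1,\dots,c_N,\Phi)$ with the following properties.
\begin{itemize}
\item $0\le\rho\in C([0,T];L^1(\Omega))$, $u\in L^2(0,T;H_0^1(\Omega))$, and $p(\rho),\ \rho|u|^2\in L^\infty(0,T;L^1(\Omega))$.
\item $\Phi\in L^\infty(0,T;H^1(\Omega))$, and $\Phi(t)$ is the potential of $q(t)$ for a.e.\ $t$.
\item $c_j\ge0$, $\sigma(c_j)\in L^\infty(0,T;L^1(\Omega))$, and $\sqrt{c_j}\in L^2(0,T;W^{1,1}(\Omega)\cap H^1_{\rm loc}(\Omega))$ has trace $\sqrt{\bar c_j}$ on $\Gamma_j$. Moreover,
\[
c_ju\in L^1(Q_T),\qquad g_j:=2\nabla\sqrt{c_j}+z_j\sqrt{c_j}\,\nabla\Phi\in L^2(Q_T).
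\]
Hence $\nabla c_j+z_jc_j\nabla\Phi=\sqrt{c_j}g_j$ and the flux $J_j:=c_ju-D_j\sqrt{c_j}g_j$ belong to $L^1(Q_T)$.
\item After extension of $(\rho,u)$ by zero, equation \eqref{mass} and the renormalized equation
\begin{equation}\label{ren}
\partial_tb(\rho)+\div(b(\rho)u)+(\rho b'(\rho)-b(\rho))\div u=0
\end{equation}
hold in $\mathcal D'([0,T)\times\R^3)$ with data $\rho_0$ and $b(\rho_0)$. Here $b\in C^1[0,\infty)$ is any function that is constant for large arguments.
\item Equation \eqref{mom} holds with datum $m_0$ for test functions in $C_c^\infty([0,T)\times\Omega)$.
\item For every Lipschitz function $\varphi$ on $\overline{Q_T}$ that vanishes on $\Gamma_j$ and at $t=T$,
\begin{equation}\label{NPw}
\iint_{Q_T}(c_j\partial_t\varphi+J_j\cdot\nabla\varphi)\,dx\,dt+\int_\Omega c_j^0\varphi(0)\,dx=0.
\end{equation}
\item For a.e.\ $t$,
\begin{multline}\label{energy}
E(t)+\int_0^t\!\!\int_\Omega\Big(\mu|\nabla u|^2+(\lambda+\mu)(\div u)^2+\sum_jD_j|g_j|^2\Big)dx\,ds\\
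\le E(0)-\sum_j\int_0^t\!\!\int_\Omega J_j\cdot\nabla(\ell_j+z_jW)\,dx\,ds,
\end{multline}
where $E(0)$ is computed from the initial data and
\[
E=\int_\Omega\Big(\frac12\rho|u|^2+\mathcal P(\rho)+\sum_j\big(\sigma(c_j)-\ell_jc_j\big)\Big)dx+\frac12\fa(\Phi-W,\Phi-W).
\]
\end{itemize}

\begin{theorem}[Existence of global weak solutions]\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and assume \eqref{press}, \eqref{bdata} and \eqref{idata}. Then, for every $T>0$, problem \eqref{mass}--\eqref{bcp} has a finite energy weak solution on $[0,T]$. There is a constant $C$ such that, for all concentric balls $B_r\subset B_{2r}\subset\Omega$,
\begin{equation}\label{extra}
\int_0^T\!\!\int_{B_r}\Big(\sum_j\big(|\nabla\sqrt{c_j}|^2+z_j^2c_j|\nabla\Phi|^2\big)+q^2\Big)dx\,dt\le\frac Cr.
\end{equation}
If $\Gamma_D=\emptyset$, the integrand in \eqref{extra} belongs to $L^1(Q_T)$.
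\end{theorem}

\begin{remark}
The last term in \eqref{energy} is the work done through the selective walls. It vanishes when each $\ell_j+z_jW$ is constant. For a blocked species this can always be arranged, by choosing $\bar c_j=e^{-z_jW}$.
\end{remark}

\begin{remark}
The setting of \cite{MW} corresponds to $\Gamma_D=\emptyset$, $W=0$ and $\bar c_j=1$, with their $\tau$ and $V$ multiplied by $\kappa$. Then \eqref{energy} is their energy inequality, since $\mathcal P(\rho)$ and $a\rho^\gamma/(\gamma-1)$ differ by a multiple of $\rho$. Their regularity class is recovered as well. The last assertion of the theorem gives $c_j\in L^1(0,T;W^{1,3/2}(\Omega))$, so that $\Phi\in L^1(0,T;W^{3,3/2}(\Omega))$ for smooth $\Omega$ and $V$. By \eqref{NPw} and the entropy bound, $c_j$ is weakly continuous in $L^1(\Omega)$. Therefore $\Phi$ is weakly continuous in $H^1(\Omega)$, and continuous in $L^s(\Omega)$ for $s<6$. Thus solutions of their class exist for all $\gamma>9/8$.
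\end{remark}

\begin{remark}
One would like existence for every $\gamma>1$. We do not reach the pure powers $1<\gamma\le9/8$, and we do not claim that the power of the logarithm in \eqref{press} is optimal. Since $c_j\equiv0$ is allowed when $\Gamma_j=\emptyset$, any lower threshold would also be one for the Navier-Stokes equations. Selective walls outside $\Gamma_D$ are not treated either.
\end{remark}

\subsection{Difficulties and strategy of proofs}

The first difficulty concerns the ions. The energy controls $g_j$, but not its two summands. In \cite{FS,MW} they are separated by an integration by parts, whose boundary term is controlled by the Robin condition. This fails on an electrode, and then it is not even clear that $c_ju$ is integrable. We localize the computation and let the term $q^2$ absorb the error, as one does for semilinear elliptic equations with absorption \cite{Bz}. The result is \eqref{extra}. Its blow-up rate at the boundary is scale invariant, and Hardy's inequality converts it into
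\[
\int_\Omega c_j|u|^2\,dx\le C\Big(1+\sum_i\|g_i\|_{L^2}^2\Big)\|\nabla u\|_{L^2}^2 .
\]
This makes $c_ju$ equi-integrable up to the boundary.

Second, on selective walls the work term in \eqref{energy} contains $c_ju\cdot\nabla(\ell_j+z_jW)$, which is too large for a linear Gronwall argument. We use a modified entropy that feels the boundary values only where $c_j$ is bounded. The remaining term involves $q$ alone and is handled with the Poisson equation.

The third difficulty is the possible concentration of kinetic energy when $\gamma\le3/2$. The exponent $9/8$ is due to Liu and Zhang \cite{LZ}. So is the plan of deducing a negative order bound for the momentum from a projected determinant estimate that allows for an $L^2$ viscous stress. Determinant estimates of this kind, and their proof by optimal transport, go back to Serre \cite{Se}; optimal transport is also used in \cite{HPZ}. We give a self-contained local version that admits an $L^1$ force and loses only a logarithm. In it the stress is integrated in time in a moving frame, which is chosen by velocity averaging \cite{GLPS}. No fractional derivative is gained under \eqref{press}. We therefore replace the Sobolev commutator estimate of \cite{LZ} by a pointwise one, for a test function built from a kernel of small support.

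\subsection{Organization of the paper}

Section~\ref{S2} derives the energy equation for a truncated Poisson-Nernst-Planck subsystem. Section~\ref{S3} constructs approximate solutions and proves the convergence of the ionic variables. Section~\ref{S4} treats the fluid variables and completes the proof of Theorem~\ref{main}.

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, and $c=(c_j)_j$, $g=(g_j)_j$. We fix a radial function $\theta\in C_c^\infty(B_1)$, positive on $\overline{B_{1/2}}$, such that $\eta=\theta^2$ has integral one, and we set $\eta_r=r^{-3}\eta(\cdot/r)$.

\section{Energy Equation}\label{S2}

In this section $u\in L^2(0,T;H^1_0(\Omega))$ is given. Fix $k\ge\max\{1,\max_j\|\bar c_j\|_\infty\}$. As is common for drift-diffusion systems (cf.\ \cite{GG}), we truncate the mobility. Put $M(z)=\min\{z_+,k\}$ and $M_j=M(c_j)$, and consider
\begin{equation}\label{tNP}
\partial_tc_j+\div J_j=0,\qquad J_j=M_ju-D_j(\nabla c_j+z_jM_j\nabla\Phi),
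\end{equation}
where $\Phi(t)$ is the potential of $q(t)$. By a solution we mean that $c_j-\bar c_j\in L^2(0,T;H_j)$, $\partial_tc_j\in L^2(0,T;H_j^*)$, and $\langle\partial_tc_j,w\rangle=\int_\Omega J_j\cdot\nabla w\,dx$ for all $w\in H_j$.

\begin{lemma}\label{Lion}
For nonnegative initial data in $L^2(\Omega)$, problem \eqref{tNP} has a nonnegative solution. Every solution satisfies, for $t\le T$,
\begin{equation}\label{L2}
\|c(t)\|_2^2+\sum_j\int_0^t\big(\|c_j\|_{H^1}^2+\|\partial_tc_j\|_{H_j^*}^2\big)ds\le C_{k,T}\Big(1+\|c(0)\|_2^2+\int_0^t\|u\|_2^2\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\|\Phi\|_{H^1}\le C(1+\|c\|_2)$, the drift $M_j(u-D_jz_j\nabla\Phi)$ has norm at most $C_k(1+\|u\|_2+\|c\|_2)$ in $L^2(\Omega)$. It is a continuous function of $c\in L^2(Q_T)^N$ with values in $L^2(Q_T)^3$. Testing with $c_j-\bar c_j$ and using Gronwall's inequality gives \eqref{L2}.

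Freezing $c$ in the drift and solving the resulting linear parabolic problems defines a continuous map $\mathcal T$ on $L^2(Q_T)^N$. It is compact by the Aubin-Lions lemma. The same estimate bounds all solutions of $c=s\mathcal Tc$ with $0\le s\le1$, so Schaefer's theorem gives a fixed point. Testing with $\min\{c_j,0\}\in H_j$ shows that $c_j\ge0$.
\end{proof}

Define $\sigma_k$ and $\Lambda_k$ by $\sigma_k''=1/M$, $\sigma_k(1)=\sigma_k'(1)=0$, and $\Lambda_k'=M^{-1/2}$, $\Lambda_k(0)=0$. On $[0,k]$ they equal $\sigma(z)$ and $2\sqrt z$. For all $z\ge0$,
\begin{equation}\label{sk}
\sigma_k(z)\ge\sigma(z),\qquad z+\frac{z^2}k+\Lambda_k(z)^2\le C(1+\sigma_k(z)),
\end{equation}
with $C$ independent of $k$. For solutions of \eqref{tNP} we set
\begin{equation}\label{gF}
g_j=\nabla\Lambda_k(c_j)+z_j\sqrt{M_j}\,\nabla\Phi,\qquad F=-\sum_j\sqrt{M_j}\,g_j-\sum_jz_j(c_j-M_j)\nabla W.
\end{equation}
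Then $J_j=M_ju-D_j\sqrt{M_j}g_j$. The field $F$ will be the force on the fluid. Its second sum is included so that the full charge $q$ appears in the next lemma.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\max_j\|\bar c_j\|_\infty]$, and constant for large arguments. Put
\[
\mathcal F_\chi=\sum_j\int_\Omega\Big(\sigma_k(c_j)-\ell_j\int_0^{c_j}\chi(z)\,dz\Big)dx+\frac12\fa(\Phi-W,\Phi-W).
\]

\begin{lemma}\label{Len}
Every nonnegative solution of \eqref{tNP} satisfies $\Lambda_k(c_j)\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{eneq}
\mathcal F_\chi(t)+\int_0^t\!\!\int_\Omega\Big(\sum_jD_j|g_j|^2+F\cdot u+\mathcal R_\chi\Big)dx\,ds=\mathcal F_\chi(0),
\end{equation}
where
\[
\mathcal R_\chi=\sum_jJ_j\cdot\nabla\big(\chi(c_j)\ell_j\big)+\Big(qu-\sum_jz_jD_j\sqrt{M_j}\,g_j\Big)\cdot\nabla W.
\]
\end{lemma}

\begin{proof}
For $0<\ve<\min\bar c_j$, test \eqref{tNP} with
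\[
\sigma_k'(\max\{c_j,\ve\})-\chi(c_j)\ell_j+z_j(\Phi-W).
\]
This function lies in $L^2(0,T;H_j)$, because its first two terms cancel on $\Gamma_j$ and $H\subset H_j$. The chain rule applies to those two terms. For the third, \eqref{pot} gives
\[
\sum_jz_j\langle\partial_tc_j,\Phi-W\rangle=\fa(\partial_t\Phi,\Phi-W)=\frac12\frac d{dt}\fa(\Phi-W,\Phi-W).
\]
Moreover,
\[
J_j\cdot\nabla\sigma_k'(\max\{c_j,\ve\})=\mathbf 1_{\{c_j>\ve\}}\Big((u-D_jz_j\nabla\Phi)\cdot\nabla c_j-D_j\frac{|\nabla c_j|^2}{M_j}\Big).
\]
As $\ve\to0$, monotone convergence shows that $\nabla\Lambda_k(c_j)\in L^2(Q_T)$, and we obtain
\[
\mathcal F_\chi(t)-\mathcal F_\chi(0)=\sum_j\int_0^t\!\!\int_\Omega\Big(\sqrt{M_j}\,g_j\cdot u-D_j|g_j|^2-J_j\cdot\nabla\big(\chi(c_j)\ell_j+z_jW\big)\Big)dx\,ds.
\]
By \eqref{gF}, this is \eqref{eneq}.
\end{proof}

The choice $\chi\equiv1$ will give \eqref{energy}. The a priori bounds come from a different choice.

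\begin{lemma}\label{Lchi}
There are $k_*\ge1$ and a function $\chi$ as above, supported in $[0,k_*]$, such that for $k\ge k_*$ and a.e.\ $t$,
\[
\Big|\int_\Omega\mathcal R_\chi\,dx\Big|\le\frac\mu2\|\nabla u\|_2^2+\frac12\sum_j\int_\Omega D_j|g_j|^2dx+C\big(1+\|\Phi\|_{H^1}^2+\|c\|_1\big),
\]
with $C$ independent of $k$ and $u$.
\end{lemma}

\begin{proof}
Let $\chi$ decrease to $0$ so slowly in $\ln z$ that $|z\chi'(z)|\,\|\ell_j\|_\infty\le\frac14$ for all $j$. Note that $M_j=c_j$ where $c_j\le k_*$. The function $\Xi(z)=\int_0^zs\chi'(s)\,ds$ is bounded, so
\[
\Big|\int_\Omega M_ju\cdot\nabla(\chi(c_j)\ell_j)\,dx\Big|=\Big|\int_\Omega\big(c_j\chi(c_j)u\cdot\nabla\ell_j-\Xi(c_j)\div(\ell_ju)\big)dx\Big|\le C\|\nabla u\|_2.
\]
Where $c_j\le k_*$ we have $\nabla c_j=\sqrt{c_j}g_j-z_jc_j\nabla\Phi$. Hence
\[
\big|D_j\sqrt{M_j}\,g_j\cdot\nabla(\chi(c_j)\ell_j)\big|\le\tfrac14D_j|g_j|^2+C|g_j|(1+|\nabla\Phi|).
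\]
Taking $w=u\cdot\nabla W\in H_0^1(\Omega)$ in \eqref{pot} gives $|\int_\Omega qu\cdot\nabla W\,dx|\le C\|\nabla\Phi\|_2\|\nabla u\|_2$. The remaining term is at most $C\|c\|_1^{1/2}\|g\|_2$. Young's inequality completes the proof.
\end{proof}

\section{Approximation Scheme}\label{S3}

The ions will occupy all of $\Omega$, while the fluid is confined to a smooth subdomain and given an artificial pressure. Choose increasing smooth domains $\Omega_n\Subset\Omega$ that exhaust $\Omega$, and let $d_n=\operatorname{dist}(\Omega_n,\partial\Omega)$. Fix $\beta>\max\{4,\gamma^*\}$ and set
\[
\delta_n=n^{-\beta-1},\qquad p_n(z)=p(z)+\delta_nz^\beta,\qquad\mathcal E_n=\int_{\Omega_n}\Big(\frac12\rho|u|^2+\mathcal P(\rho)+\frac{\delta_n\rho^\beta}{\beta-1}\Big)dx.
\]

\subsection{Approximation of the initial data}\label{S31}

Let $\rho_n^0=\min\{\rho_0,n\}\mathbf 1_{\Omega_n}$ and $m_n^0=m_0\rho_n^0/\rho_0$, with $m_n^0=0$ where $\rho_0=0$. These converge to $\rho_0$ and $m_0$ in $L^1(\Omega)$, and $\mathcal E_n(0)$ converges to the fluid part of $E(0)$.

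For the ions, both positivity and the electrostatic energy have to be respected. The form $\fa$ with domain $H$ is a symmetric Dirichlet form on $L^2(\Omega)$. Let $S_n$ be the associated semigroup at time $1/n$. It is symmetric and sub-Markovian, and it tends strongly to the identity in $L^1(\Omega)$ and in $H$. By the Sobolev inequality it maps $L^1(\Omega)$ into $L^\infty(\Omega)$; see \cite[Chapters 1 and 2]{Da}.

Put $c_{j,n}^0=S_nc_j^0\ge0$. Jensen's inequality gives
\[
c_{j,n}^0\ln(1+c_{j,n}^0)\le S_n\big(c_j^0\ln(1+c_j^0)\big).
\]
Hence $c_{j,n}^0\to c_j^0$ and $\sigma(c_{j,n}^0)\to\sigma(c_j^0)$ in $L^1(\Omega)$. By \eqref{idata}, there is $v\in H$ with $\fa(v,w)=\int_\Omega q^0w\,dx$ for $w\in H\cap L^\infty(\Omega)$. Since $\fa(S_nv,w)=\fa(v,S_nw)$, the potential of $S_nq^0$ is $\Phi^0+S_nv-v$, which tends to $\Phi^0$ in $H^1(\Omega)$.

Finally, we fix the truncation level
\begin{equation}\label{kn}
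k=k_n\ge\max\big\{n,\ k_*,\ d_n^{-4},\ \max_j\|c_{j,n}^0\|_\infty\big\}.
\end{equation}
In particular, $\sigma_k(c_{j,n}^0)=\sigma(c_{j,n}^0)$.

\subsection{The regularized system}

We use the following form of the Lions-Feireisl existence theorem; see \cite[Chapter 7]{NS} and \cite{L,FNP,F}. A given bounded force enters each level of that construction as a fixed term.

\begin{lemma}\label{LNS}
Let $f\in L^\infty((0,T)\times\Omega_n)$. Let the initial density and momentum have finite energy $\mathcal E_n(0)$, with the momentum vanishing on the vacuum. Then the system
\begin{equation}\label{aNS}
\partial_t\rho+\div(\rho u)=0,\qquad\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p_n(\rho)=\div\mathbb S+f
\end{equation}
has a weak solution in $(0,T)\times\Omega_n$ with these data, such that $u\in L^2(0,T;H_0^1(\Omega_n))$ and $0\le\rho\in C([0,T];L^1)\cap L^\infty(0,T;L^\beta)$, and $\rho u$ is weakly continuous in $L^{2\beta/(\beta+1)}$. After extension by zero, \eqref{mass} and \eqref{ren} hold on $\R^3$. For $t\in[0,T]$,
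\begin{equation}\label{aen}
\mathcal E_n(t)+\int_0^t\!\!\int_{\Omega_n}\mathbb S:\nabla u\,dx\,ds\le\mathcal E_n(0)+\int_0^t\!\!\int_{\Omega_n}f\cdot u\,dx\,ds.
\end{equation}
\end{lemma}

Inequality \eqref{aen} extends from almost every $t$ to every $t$ by lower semicontinuity. Solutions on consecutive time intervals can therefore be joined.

\begin{proposition}\label{Papp}
For each $n$ there are a bounded force $f_n$, a solution $(\rho_n,u_n)$ of \eqref{aNS} as in Lemma~\ref{LNS}, and a nonnegative solution $(c_{j,n},\Phi_n)$ of \eqref{tNP} with $u=u_n$ and $k=k_n$. They take the data of Subsection~\ref{S31}. With $F_n$ given by \eqref{gF}, they satisfy
\begin{gather}
\|f_n-F_n\|_{L^2(0,T;H^{-1}(\Omega_n))}\big(1+\|u_n\|_{L^2(0,T;H^1)}\big)\le\frac1n,\label{fF}\\
\|f_n\|_{L^2(0,T;L^1(\Omega_n))}\le\|F_n\|_{L^2(0,T;L^1(\Omega))}.\label{fF1}
\end{gather}
\end{proposition}

\begin{proof}
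Fix $n$, and take $0<h<d_n$ with $T/h\in\mathbb N$. On $\Omega_n$, let $f(t)=0$ for $t<h$ and $f(t)=\eta_h*F(t-h)$ for $t\ge h$. By \eqref{gF},
\begin{equation}\label{Fdec}
F=-\nabla\sum_jc_j-\sum_jz_j\big(M_j\nabla\Phi+(c_j-M_j)\nabla W\big),\qquad\|F\|_{H^{-1}(\Omega)}\le C_n(1+\|c\|_2).
\end{equation}
On each interval $[ih,(i+1)h]$, the force $f$ is thus bounded and known from the previous interval. We solve for the fluid by Lemma~\ref{LNS}, and then for the ions by Lemma~\ref{Lion}. This yields a solution on $[0,T]$ that satisfies \eqref{fF1}.

By \eqref{aen} and \eqref{Fdec}, $\int_0^t\|\nabla u\|_2^2\,ds\le C_n(1+\int_0^t\|c\|_2^2\,ds)$. Insert this in \eqref{L2} and apply Gronwall's inequality. Then $u$ is bounded in $L^2(0,T;H^1)$, and the left side of \eqref{L2} is bounded, uniformly in $h$. As $h$ varies, $c$ is therefore precompact in $L^2(Q_T)$, and so are $\nabla\Phi$ and $M_j\nabla\Phi$. Translations and mollifications converge to the identity uniformly on compact subsets of $L^2$. Hence \eqref{Fdec} shows that $f-F\to0$ in $L^2(0,T;H^{-1}(\Omega_n))$ as $h\to0$. A small enough $h$ gives \eqref{fF}.
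\end{proof}

\subsection{Energy estimates}

From now on constants are independent of $n$, and we drop the index when no confusion can arise. Adding \eqref{eneq} to \eqref{aen} and using \eqref{fF}, we find
\begin{equation}\label{toten}
(\mathcal E_n+\mathcal F_\chi)(t)+\int_0^t\!\!\int_\Omega\Big(\mathbb S:\nabla u+\sum_jD_j|g_j|^2+\mathcal R_\chi\Big)dx\,ds\le(\mathcal E_n+\mathcal F_\chi)(0)+\frac1n.
\end{equation}
Here $\int_\Omega\mathbb S:\nabla u\,dx=\mu\|\nabla u\|_2^2+(\lambda+\mu)\|\div u\|_2^2$. Take $\chi$ from Lemma~\ref{Lchi}. Since $\chi$ has compact support,
\[
\mathcal F_\chi\ge\sum_j\int_\Omega\sigma_k(c_j)\,dx+C^{-1}\|\Phi\|_{H^1}^2-C.
\]
Lemma~\ref{Lchi}, \eqref{sk} and Gronwall's inequality now give
\begin{multline}\label{unif}
\operatorname*{ess\,sup}_{t\le T}\Big[\int_\Omega\Big(\rho+\rho|u|^2+p_n(\rho)+\sum_j\sigma_k(c_j)\Big)dx+\|\Phi\|_{H^1}^2\Big]\\
+\iint_{Q_T}\big(|\nabla u|^2+|g|^2\big)dx\,dt\le C.
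\end{multline}
By \eqref{sk}, \eqref{gF} and \eqref{fF1}, it follows that for a.e.\ $t$ and all $R\ge2$,
\begin{equation}\label{unif2}
\|q\|_2^2\le Ck,\qquad\int_{\{c_j>R\}}c_j\,dx\le\frac C{\ln R},\qquad\|f\|_{L^2(0,T;L^1(\Omega_n))}\le C.
\end{equation}

\subsection{The convective flux near the boundary}

The next two lemmas hold at almost every fixed time.

\begin{lemma}\label{Lloc}
If $B_{2r}\subset\Omega$, then
\begin{equation}\label{loc}
\int_{B_r}\Big(\sum_j\big(|\nabla\Lambda_k(c_j)|^2+z_j^2M_j|\nabla\Phi|^2\big)+q^2\Big)dx\le C\Big(\|g\|_2^2+\frac1r+\frac1{kr^4}\Big).
\end{equation}
If $\Gamma_D=\emptyset$, the same integral over $\Omega$ is at most $C(1+\|g\|_2^2)$.
\end{lemma}

\begin{proof}
Let $Z=\sum_jz_j^2M_j$. Expanding the squares gives
\begin{equation}\label{square}
|g|^2=\sum_j|\nabla\Lambda_k(c_j)|^2+Z|\nabla\Phi|^2+2\nabla q\cdot\nabla\Phi.
\end{equation}
Take $0\le\zeta\in C_c^\infty(B_{2r})$ with $\zeta=1$ on $B_r$ and $|\nabla\zeta|\le C/r$. Multiply \eqref{square} by $\kappa\zeta^4$ and use \eqref{pot} with $w=\zeta^4q$. No derivative falls on $\kappa$, and we get
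\begin{multline*}
\int_\Omega\zeta^4\Big(\kappa\sum_j|\nabla\Lambda_k(c_j)|^2+\kappa Z|\nabla\Phi|^2+2q^2\Big)dx\\
=\int_\Omega\kappa\zeta^4|g|^2dx+8\int_\Omega\kappa\zeta^3q\,\nabla\zeta\cdot\nabla\Phi\,dx.
\end{multline*}
Only the species with $z_j\ne0$ contribute to $q$, so $\min\{|q|,k\}\le CZ$. Consequently $q^2\le CZ(|q|+q^2/k)$. Two applications of Young's inequality give
\begin{align*}
8\kappa\zeta^3|q||\nabla\zeta||\nabla\Phi|&\le\tfrac12\kappa\zeta^4Z|\nabla\Phi|^2+C\zeta^2|\nabla\zeta|^2(|q|+q^2/k)\\
&\le\tfrac12\kappa\zeta^4Z|\nabla\Phi|^2+\zeta^4q^2+C|\nabla\zeta|^4(1+q^2/k^2).
\end{align*}
Since $\|q\|_2^2\le Ck$, this proves \eqref{loc}.

If $\Gamma_D=\emptyset$, we take $\zeta\equiv1$, as in \cite{FS,MW}. The error is then the boundary term $2\int_{\partial\Omega}(\tau\Phi-V)q\,dS$. As $\Phi$ is bounded in $L^4(\partial\Omega)$, this term is at most $C\sum_j\|\sqrt{c_j}\|_{L^{8/3}(\partial\Omega)}^2$. The trace map $H^1(\Omega)\to L^{8/3}(\partial\Omega)$ is compact, so it is at most $\ve\sum_j\|\nabla\sqrt{c_j}\|_2^2+C_\ve$. This can be absorbed, because $2|\nabla\sqrt{c_j}|\le|\nabla\Lambda_k(c_j)|$.
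\end{proof}

\begin{lemma}\label{Ltrace}
We have $\displaystyle\int_\Omega c_j|u|^2dx\le C(1+\|g\|_2^2)\|\nabla u\|_2^2$.
\end{lemma}

\begin{proof}
Write $v=\sqrt{c_j}$, $G=(1+\|g\|_2^2)^{1/2}$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. A bounded Lipschitz domain has the uniform interior cone property. Hence there are $\epsilon_0\in(0,1)$ and $s_0>0$ such that each $x\in\Omega$ admits a unit vector $e$ with
\[
d(x+se)\ge2\epsilon_0(d(x)+s),\qquad0\le s\le s_0.
\]
Fix $x\in\Omega_n$. Let $B^s$ be the ball with center $x+se$ and radius $r_s=\epsilon_0(d(x)+s)$, and let $v_s$ be the mean of $v$ over $B^s$. Since $r_s\ge\epsilon_0d_n$, \eqref{kn} and \eqref{loc} give $\|\nabla v\|_{L^2(B^s)}\le CGr_s^{-1/2}$. Therefore
\[
\Big|\frac{dv_s}{ds}\Big|\le\frac C{|B^s|}\int_{B^s}|\nabla v|\,dy\le\frac{CG}{r_s^2}.
\]
The mass bound gives $v_{s_0}\le C$, and integration in $s$ yields $v_0\le CG/r_0$. By the Sobolev-Poincar\'e inequality,
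\[
\|v\|_{L^3(B^0)}\le C\big(r_0^{1/2}\|\nabla v\|_{L^2(B^0)}+r_0v_0\big)\le CG.
\]
This bound is independent of $d(x)$. Since $d\le Cr_0$ on $B^0$, we obtain
\[
\int_{B^0}c_j|u|^2dy\le CG^2\|u\|_{L^6(B^0)}^2\le CG^2\int_{B^0}\Big(|\nabla u|^2+\frac{|u|^2}{d^2}\Big)dy.
\]
By Besicovitch's theorem, $\Omega_n$ is covered by such balls with universally bounded overlap. As $u$ vanishes outside $\Omega_n$, it remains to sum and to apply Hardy's inequality $\|u/d\|_2\le C\|\nabla u\|_2$.
\end{proof}

Combining Lemma~\ref{Ltrace}, the Cauchy-Schwarz inequality and \eqref{unif2}, we obtain for $R\ge2$
\begin{equation}\label{tail}
\iint_{\{c_j>R\}}c_j|u|\,dx\,dt\le\frac C{\sqrt{\ln R}}\int_0^T(1+\|g\|_2)\|\nabla u\|_2\,dt\le\frac C{\sqrt{\ln R}}.
\end{equation}

\subsection{Convergence of the concentrations and the potential}\label{S35}

We pass to subsequences without relabeling. By \eqref{unif},
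\[
u_n\rightharpoonup u\ \text{ in }L^2(0,T;H_0^1),\qquad g_{j,n}\rightharpoonup g_j\ \text{ in }L^2(Q_T),\qquad\Phi_n\overset*\rightharpoonup\Phi\ \text{ in }L^\infty(0,T;H^1).
\]
The fluxes $J_{j,n}$ are bounded in $L^1(Q_T)$ by \eqref{unif} and \eqref{tail}. The concentrations are bounded in $L^2(0,T;W^{1,1}_{\rm loc}(\Omega))$ by \eqref{loc}. The Aubin-Lions-Simon lemma \cite[Corollary 4]{Si} and the equi-integrability in \eqref{unif2} give
\[
c_{j,n}\to c_j\quad\text{a.e.\ and in }L^1(Q_T).
\]
In particular, $\Phi(t)$ is the potential of $q(t)$ for a.e.\ $t$.

Since $k_n\to\infty$, we have $\sqrt{M_{j,n}}\to\sqrt{c_j}$ in $L^2(Q_T)$. By \eqref{sk}, also $\Lambda_{k_n}(c_{j,n})\to2\sqrt{c_j}$ in $L^1(Q_T)$. Then \eqref{gF} shows that
\[
\nabla\Lambda_{k_n}(c_{j,n})\rightharpoonup g_j-z_j\sqrt{c_j}\,\nabla\Phi\quad\text{weakly in }L^1(Q_T).
\]
Thus $g_j=2\nabla\sqrt{c_j}+z_j\sqrt{c_j}\nabla\Phi$, and $\sqrt{c_j}\in L^2(0,T;W^{1,1}(\Omega))$. The trace is weakly continuous on $L^1(0,T;W^{1,1}(\Omega))$, so $\sqrt{c_j}=\sqrt{\bar c_j}$ on $\Gamma_j$. Lower semicontinuity in Lemma~\ref{Lloc} gives \eqref{extra} and the last assertion of Theorem~\ref{main}.

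For fixed $R$, $\min\{c_{j,n},R\}u_n\rightharpoonup\min\{c_j,R\}u$ in $L^1(Q_T)$. By \eqref{tail} we may let $R\to\infty$. It follows that $c_ju\in L^1(Q_T)$, and that both $c_{j,n}u_n$ and $M_{j,n}u_n$ converge to it weakly in $L^1(Q_T)$. Hence, weakly in $L^1(Q_T)$,
\begin{equation}\label{ionlim}
J_{j,n}\rightharpoonup J_j,\qquad F_n\rightharpoonup-\sum_j\sqrt{c_j}\,g_j,\qquad\mathcal R_{1,n}\rightharpoonup\sum_jJ_j\cdot\nabla(\ell_j+z_jW),
\end{equation}
where $\mathcal R_{1,n}$ corresponds to $\chi\equiv1$. The first limit gives \eqref{NPw}.

\section{Vanishing Artificial Pressure}\label{S4}

It remains to pass to the limit in \eqref{aNS}. The estimates below use only \eqref{unif} and the bound for $f_n$ in \eqref{unif2}. When a cutoff function is fixed, $n$ is taken so large that $\Omega_n$ contains its spatial support.

\subsection{Integrability of the momentum}

For small $\ve>0$, let
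\[
\mathcal K_\ve(x)=|x|^{-2}\ln(1/|x|)\,\mathbf 1_{\{|x|<\ve\}}.
\]

\begin{proposition}\label{Pmom}
Let $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$, and let $w_n=\xi^2\rho_n(1+|u_n|)$. For all small $r$ and $\ve$, uniformly in $n$,
\begin{align}
\|\eta_r*w_n\|_{L^2((0,T)\times\R^3)}^2&\le Cr^{-2}|\ln r|^{-34/11},\label{m1}\\
\|\mathcal K_\ve*w_n\|_{L^2((0,T)\times\R^3)}&\le C|\ln\ve|^{-1/22}.\label{m2}
\end{align}
\end{proposition}

\begin{proof}
We drop the index $n$ from the unknowns and write $L=|\ln r|$. There are four steps.

\smallskip\noindent{\sl Step 1: Choice of two frames.}
For $U\in\R^3$, put
\[
S^U(y)=\int_0^T(\xi^2\mathbb S)(t,y+tU)\,dt.
\]
Let $\Sigma$ be the space-time Fourier transform of $\mathbf 1_{(0,T)}\xi^2\mathbb S$. Then $\widehat{S^U}(\omega)=\Sigma(-U\cdot\omega,\omega)$. For any unit ball $B$,
\[
\int_B|\Sigma(-U\cdot\omega,\omega)|^2dU\le\frac\pi{|\omega|}\int_\R|\Sigma(s,\omega)|^2ds.
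\]
Plancherel's theorem and \eqref{unif} give $\int_B\|S^U\|_{\dot H^{1/2}}^2dU\le C$. We can therefore choose $U_\pm\in B_1(\pm2e_1)$, depending on $n$, with
\begin{equation}\label{SU}
\|S^{U_\pm}\|_{\dot H^{1/2}(\R^3)}\le C.
\end{equation}
Since $|U_+-U_-|\ge2$ and $|U_\pm|\le3$, we have $1+|u|\le C(|u-U_+|+|u-U_-|)$. It thus suffices to prove \eqref{m1} for $\xi^2\rho|u-U|$ in place of $w_n$, where $U$ is either of $U_\pm$.

\smallskip\noindent{\sl Step 2: The determinant estimate.}
For a function $\phi(t,x)$, write
\[
[\phi](t,y)=\int\xi^2(x)\phi(t,x)\,\eta_r(x-tU-y)\,dx.
\]
Let $\mathbb T=\rho(u-U)\otimes(u-U)+p_n(\rho)\mathbb I$ and $\mathsf e=\rho|u-U|^2$, and set
\[
A(y)=\int_0^T[\mathbb T]\,dt,\qquad P(y)=\int_0^T[p_n(\rho)]\,dt,\qquad K(y)=\int_0^T[\mathsf e]\,dt.
\]
These are smooth and compactly supported. The matrix $A-P\mathbb I$ is positive semidefinite with trace $K$, so $\det A\ge P^2K$. We claim that
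\begin{equation}\label{det}
\int_{\R^3}P\sqrt K\,dy\le I:=\int_{\R^3}\sqrt{\det A}\,dy\le CL^{3/4}.
\end{equation}

Let $\psi$ be a smooth bounded vector field. Test the momentum equation with $\xi^2(x)\psi(x-tU)$, and subtract the continuity equation tested with $\xi^2(x)U\cdot\psi(x-tU)$. The terms at $t=0$ and $t=T$, the terms with $\nabla\xi$, and the force term are all bounded by $C\|\psi\|_{L^\infty}$. Hence
\begin{equation}\label{virial}
\iint\xi^2\,\mathbb T:\nabla\psi(x-tU)\,dx\,dt\le C\|\psi\|_{L^\infty}+\int S^U:\nabla\psi\,dy.
\end{equation}

Suppose that $I>0$. By Brenier's theorem \cite{Br}, there is a convex function $\varphi$ whose gradient transports $I^{-1}\sqrt{\det A}\,dy$ to the uniform probability measure on $B_1$. It may be taken $1$-Lipschitz on $\R^3$. By McCann's change of variables formula \cite{Mc}, the absolutely continuous part $\nabla^2\varphi$ of its Hessian satisfies
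\[
\det\nabla^2\varphi=|B_1|\,I^{-1}\sqrt{\det A}\qquad\text{a.e.\ on }\{\det A>0\}.
\]
Take $\psi=\eta_r*\nabla\varphi$, so that $|\psi|\le1$. The singular part of the Hessian is positive semidefinite. By the arithmetic-geometric mean inequality, the left side of \eqref{virial} is therefore at least
\[
\int A:\nabla^2\varphi\,dy\ge3\int(\det A\,\det\nabla^2\varphi)^{1/3}dy=3|B_1|^{1/3}I^{2/3}.
\]

For the right side, note that $S^U$ is supported in a ball that depends only on $\Omega$ and $T$. Let $v=\zeta_0\nabla\varphi$, where $\zeta_0\ge0$ is a fixed smooth cutoff equal to $1$ within distance $2$ of that ball. Convexity bounds the Hessian by $C\Delta\varphi$, and $\int\zeta_0\Delta\varphi=-\int\nabla\zeta_0\cdot\nabla\varphi\le C$. So $v$ is bounded in $BV\cap L^\infty$. It follows that $\|v(\cdot+h)-v\|_{L^2}^2\le C|h|$, and hence
\[
\int_{R<|\omega|<2R}|\omega||\hat v(\omega)|^2d\omega\le C\qquad\text{for all }R\ge1.
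\]
Since $|\hat\eta(r\omega)|\le C\min\{1,(r|\omega|)^{-1}\}$, summing over dyadic $R$ gives $\|\eta_r*v\|_{\dot H^{1/2}}^2\le CL$. Also $\psi=\eta_r*v$ near $\supp S^U$. By \eqref{SU}, the right side of \eqref{virial} is at most $C\sqrt L$. This proves \eqref{det}.

\smallskip\noindent{\sl Step 3: Kinetic energy at high density.}
We have $[\rho]=\int\rho\phi^2dx$, where
\[
\phi(t,x)=r^{-3/2}\xi(x)\,\theta\Big(\frac{x-tU-y}r\Big),\qquad|\partial_t\phi|+|\nabla_x\phi|\le Cr^{-5/2}.
\]
The continuity equation gives $\partial_t[\rho]=2\int\rho\phi(\partial_t\phi+u\cdot\nabla\phi)\,dx$. By the Cauchy-Schwarz inequality and \eqref{unif},
\begin{equation}\label{persist}
|\partial_t[\rho]|\le Cr^{-5/2}[\rho]^{1/2},\qquad[\rho]+[\mathsf e]\le Cr^{-3}.
\end{equation}
By \eqref{press}, $p$ has a convex minorant $p_*\ge0$ with $p_*(0)=0$ and $p_*(z)\ge C^{-1}z^{9/8}\ln^5z$ for large $z$. Jensen's inequality gives $[p_n(\rho)]\ge p_*([\rho])$.

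Let $\alpha\ge r$ and $R=\alpha r^{-2}$. Then $\ln R\ge L$, and for small $r$,
\begin{equation}\label{plow}
[p_n(\rho)]\ge C^{-1}R^{9/8}L^5\qquad\text{wherever }[\rho]\ge R/4.
\end{equation}
Fix $y$ for which $\mathcal I_y=\{t\in[0,T]:[\rho](t,y)>R\}$ is nonempty. Then $R\le Cr^{-3}$, so $R^{1/2}r^{5/2}\le Cr$. By \eqref{persist}, $[\rho]\ge R/4$ on a subinterval of $[0,T]$ of length at least $C^{-1}R^{1/2}r^{5/2}$. Thus \eqref{plow} yields the two bounds
\[
|\mathcal I_y|\le\frac{CP}{R^{9/8}L^5},\qquad1\le\frac{CP}{R^{13/8}r^{5/2}L^5}.
\]
Multiplying them and using \eqref{persist} again, we find
\[
\int_{\mathcal I_y}[\mathsf e]\,dt\le Cr^{-3}|\mathcal I_y|\le Cr^{-11/2}R^{-11/4}L^{-10}P^2=C\alpha^{-11/4}L^{-10}P^2.
\]
The powers of $r$ cancel here precisely because the exponent is $9/8$. The same integral is also at most $K(y)$. Take the geometric mean of the two bounds and integrate in $y$. By \eqref{det},
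\[
Y(\alpha):=\iint_{\{r^2[\rho]>\alpha\}}[\mathsf e]\,dy\,dt\le C\alpha^{-11/8}L^{-17/4}=C\Big(\frac{\alpha_0}\alpha\Big)^{11/8},\qquad\alpha_0:=L^{-34/11}.
\]
We also have $Y(\alpha)\le C$ for all $\alpha>0$, and $\alpha_0\ge r$ for small $r$. Since $[\rho|u-U|]^2\le[\rho][\mathsf e]$,
\[
r^2\iint[\rho|u-U|]^2dy\,dt\le\int_0^\infty Y(\alpha)\,d\alpha\le C\alpha_0.
\]
The shift by $tU$ does not change the $L^2$ norm in $y$, so \eqref{m1} follows.

\smallskip\noindent{\sl Step 4: Summation over scales.}
Let $r_i=2^{-i}$. Then $\mathcal K_\ve\le C\sum_{r_i\le4\ve}i\,r_i\,\eta_{r_i}$. For $l\ge i$,
\[
\eta_{r_i}*\eta_{r_l}\le Cr_i^{-3}\mathbf 1_{B_{2r_i}}\le C\eta_{4r_i}*\eta_{4r_i}.
\]
Since $w_n\ge0$ and $\sum_{l\ge i}l\,r_l\le Ci\,r_i$, expanding the square gives
\[
\|\mathcal K_\ve*w_n\|_{L^2}^2\le C\sum_{r_i\le4\ve}i^2r_i^2\|\eta_{4r_i}*w_n\|_{L^2}^2\le C\sum_{r_i\le4\ve}i^{-12/11}\le C|\ln\ve|^{-1/11}.\qedhere
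\]
\end{proof}

We shall combine \eqref{m2} with the following inequality, valid for $v\in H^1(\R^3)$ and a.e.\ $x$:
\begin{equation}\label{diffq}
\int_{|h|<\ve}\frac{|v(x+h)-v(x)|}{|h|^3}\,dh\le\int_{|y|<\ve}\frac{|\nabla v(x+y)|}{|y|^2}\ln\frac\ve{|y|}\,dy\le(\mathcal K_\ve*|\nabla v|)(x).
\end{equation}
To prove it, bound the difference by $|h|\int_0^1|\nabla v(x+sh)|\,ds$ and substitute $y=sh$.

\subsection{Convergence of the convective terms}

By \eqref{unif}, $\rho_n$ is bounded in $L^\infty(0,T;L^{9/8})$, and $m_n=\rho_nu_n$ is bounded in $L^\infty(0,T;L^{18/17})$. By \eqref{aNS}, their time derivatives are bounded in $L^2(0,T;H^{-3}_{\rm loc}(\Omega))$. Hence
\[
\rho_n\to\rho\ \text{ in }C([0,T];L^{9/8}_{\rm weak}(\Omega)),\qquad m_n\to m\ \text{ in }C([0,T];L^{18/17}_{\rm weak}(\Omega)).
\]
Let $v_n$ be $\rho_n$ or a component of $m_n$, and let $v$ be its limit. By \eqref{diffq}, $|u_n-\eta_\ve*u_n|\le C\mathcal K_\ve*|\nabla u_n|$. As $\mathcal K_\ve$ is even, \eqref{m2} gives
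\[
\iint\xi^2|v_n|\,|u_n-\eta_\ve*u_n|\,dx\,dt\le C|\ln\ve|^{-1/22}.
\]
The same bound holds for $(v,u)$. Indeed, $\xi^2|v|$ is dominated by a weak limit of $w_n$, and this limit inherits \eqref{m2}.

For fixed $\ve$ and $\varphi\in C_c^\infty([0,T]\times\Omega)$, we have $\eta_\ve*(\varphi v_n)\to\eta_\ve*(\varphi v)$ strongly in $L^2$. Therefore $\iint\varphi v_n\,\eta_\ve*u_n\to\iint\varphi v\,\eta_\ve*u$. Taking $\xi=1$ on the spatial support of $\varphi$ and letting $\ve\to0$, we get $\iint\varphi v_nu_n\to\iint\varphi vu$. We conclude that
\begin{equation}\label{conv}
m=\rho u,\qquad\rho_nu_n\otimes u_n\to\rho u\otimes u\quad\text{in }\mathcal D'([0,T)\times\Omega).
\end{equation}
In particular, \eqref{mass} holds on $\R^3$ with datum $\rho_0$.

\subsection{Integrability of the pressure and the effective viscous flux}

Let $\zeta_1\in C_c^\infty(B_1)$ be radial and equal to $1$ near the origin. Define
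\[
\mathcal A_\ve(x)=\zeta_1\Big(\frac x\ve\Big)\frac x{4\pi|x|^3}.
\]
Then $\curl\mathcal A_\ve=0$ and $\div(\mathcal A_\ve*\phi)=\phi-\vartheta_\ve*\phi$. Here $\vartheta_\ve=\ve^{-3}\vartheta(\cdot/\ve)$, and $\vartheta\in C_c^\infty(B_1)$ has integral one. Let
\[
G_n=p_n(\rho_n)-(\lambda+2\mu)\div u_n.
\]

\begin{lemma}\label{Lflux}
Let $\zeta\in C_c^\infty(Q_T)$, and let $b$ be as in \eqref{ren}, with $|b(z)|+|zb'(z)|\le B$. For small $\ve$,
\begin{equation}\label{flux}
\Big|\iint\zeta G_n\big(b(\rho_n)-\vartheta_\ve*b(\rho_n)\big)dx\,dt\Big|\le C_\zeta B|\ln\ve|^{-1/22}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$. Let $\psi=\mathcal A_\ve*b(\rho)$ and $\tilde b(z)=zb'(z)-b(z)$. Then $|\psi|\le CB\ve$, $\div\psi$ is bounded, and $\nabla\psi\in L^s_{\rm loc}$ for all $s<\infty$. By \eqref{ren},
\[
\partial_t\psi=-\sum_i\partial_i\mathcal A_\ve*(b(\rho)u_i)-\mathcal A_\ve*(\tilde b(\rho)\div u)\in L^2(0,T;L^6).
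\]
For fixed $n$ we have $\rho u\in L^\infty(0,T;L^{6/5})$ and $\rho u\otimes u\in L^{s}(Q_T)$ for some $s>1$, because $\beta>4$. The pressure is integrable and meets only the divergence of the test function. A mollification argument therefore allows us to test the momentum equation with $\zeta\psi$.

For the viscous term we use
\[
\int\mathbb S:\nabla(\zeta\psi)\,dx=\int\big((\lambda+2\mu)\div u\,\div(\zeta\psi)+\mu\curl u\cdot(\nabla\zeta\times\psi)\big)dx.
\]
Every term that contains $\psi$ undifferentiated, including the force term, is bounded by $C_\zeta B\ve$. Thus
\[
\Big|\iint\zeta G\div\psi\,dx\,dt\Big|\le C_\zeta B\ve+\iint|\zeta|\,\rho|u|\,|\partial_t\psi+u\cdot\nabla\psi|\,dx\,dt.
\]
The Dirac part of $\nabla\mathcal A_\ve$ cancels in the material derivative, which equals
\[
\sum_i\int\partial_i\mathcal A_\ve(x-y)\big(u_i(x)-u_i(y)\big)b(\rho(y))\,dy-\mathcal A_\ve*(\tilde b(\rho)\div u).
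\]
Since $|\nabla\mathcal A_\ve(x)|\le C|x|^{-3}\mathbf 1_{\{|x|<\ve\}}$, \eqref{diffq} bounds this by $CB\,\mathcal K_\ve*|\nabla u|$. We conclude by \eqref{m2}, with $\xi=1$ on the spatial support of $\zeta$.
\end{proof}

We first apply the lemma with $\zeta\ge0$ and $b(z)=b_0(z/l)$, where $b_0$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. Then $B$ is independent of $l$. Since $|\{\rho_n(t)>l\}|\le C/l$, we get
\[
\iint_{\{\rho_n>2l\}}\zeta p_n(\rho_n)\,dx\,dt\le C_\zeta\big(|\ln\ve|^{-1/22}+\ve^{-3}l^{-1}+l^{-1/2}\big).
\]
Let $l\to\infty$ and then $\ve\to0$. Times near $0$ and $T$ are controlled by \eqref{unif}. It follows that $p_n(\rho_n)$ is equi-integrable on $(0,T)\times\Omega'$ for each $\Omega'\Subset\Omega$. Denoting weak limits by a bar, we have
\begin{equation}\label{plim}
\delta_n\rho_n^\beta\to0,\qquad p(\rho_n)\rightharpoonup\overline{p(\rho)}\qquad\text{in }L^1((0,T)\times\Omega').
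\end{equation}

Next let $T_l(z)=lT_1(z/l)$ for $l\in\mathbb N$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$, and $T_1(z)=2$ for $z\ge3$. By \eqref{ren}, $T_l(\rho_n)\to\overline{T_l(\rho)}$ in $C([0,T];L^2_{\rm weak})$. Hence $\vartheta_\ve*T_l(\rho_n)$ converges uniformly. Take $b=T_l$ in \eqref{flux}, and let $n\to\infty$ and then $\ve\to0$. This gives, a.e.\ in $Q_T$,
\begin{equation}\label{evf}
\Theta_l:=\overline{p(\rho)T_l(\rho)}-\overline{p(\rho)}\;\overline{T_l(\rho)}=(\lambda+2\mu)\Big(\overline{T_l(\rho)\div u}-\overline{T_l(\rho)}\div u\Big).
\end{equation}

\subsection{Strong convergence of density}

We now follow Feireisl's argument \cite{FNP,F}, written with Young measures as in \cite{LZ}. Let $\mathsf Y=\mathsf Y_{t,x}$ be the Young measure of $(\rho_n)$. Then
\[
\Theta_l=\frac12\iint\big(p(y)-p(z)\big)\big(T_l(y)-T_l(z)\big)\,d\mathsf Y(y)\,d\mathsf Y(z)\ge0.
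\]
Put $X_l=\iint|T_l(y)-T_l(z)|^{17/8}d\mathsf Y(y)\,d\mathsf Y(z)$. By \eqref{press}, $|p(y)-p(z)|\ge C^{-1}|y-z|^{9/8}-C$. Therefore $X_l\le C(1+\Theta_l)$. On the other hand, \eqref{evf} gives
\[
\iint_{Q_T}\Theta_l=(\lambda+2\mu)\lim_n\iint_{Q_T}\big(T_l(\rho_n)-\overline{T_l(\rho)}\big)\div u_n\le C\Big(\iint_{Q_T}X_l\Big)^{8/17}.
\]
So $\iint_{Q_T}X_l\le C$, uniformly in $l$. By Jensen's inequality and Fatou's lemma,
\begin{equation}\label{osc}
\sup_l\lim_n\big\|T_l(\rho_n)-\overline{T_l(\rho)}\big\|_{L^{17/8}(Q_T)}\le C,\qquad\int|y-\rho|\,d\mathsf Y(y)\in L^{17/8}(Q_T).
\end{equation}
The last function dominates $|T_l(\rho)-\overline{T_l(\rho)}|$. Both $T_l(\rho)$ and $\overline{T_l(\rho)}$ tend to $\rho$ a.e.\ and in $L^1(Q_T)$. Hence
\begin{equation}\label{osc2}
T_l(\rho)-\overline{T_l(\rho)}\to0\quad\text{in }L^2(Q_T)\quad\text{as }l\to\infty.
\end{equation}

We next show that $(\rho,u)$ satisfies \eqref{ren}. To include the initial data, extend $(\rho_n,u_n)$ by $(\rho_n^0,0)$ for $t<0$. Write $v_l=\overline{T_l(\rho)}$. Since $T_l(\rho_n)\to v_l$ strongly in $L^2_tH^{-1}_x$, we can pass to the limit in \eqref{ren} and obtain
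\[
\partial_tv_l+\div(v_lu)=h_l:=\overline{(T_l(\rho)-\rho T_l'(\rho))\div u}.
\]
As $v_l$ is bounded, the DiPerna-Lions lemma \cite{DL} shows that it satisfies \eqref{ren} with right side $b'(v_l)h_l$.

Suppose that $b'=0$ on $[R,\infty)$, and let $l\ge2R$. We have $0\le T_l(z)-zT_l'(z)\le T_l(z)\mathbf 1_{\{z>l\}}$. On the set $\{\rho_n>l,\ v_l\le R\}$ we also have $l\le T_l(\rho_n)\le2|T_l(\rho_n)-v_l|$. Hence \eqref{osc} gives
\[
\iint_{\{v_l\le R\}}|h_l|\le C\limsup_n\big\|T_l(\rho_n)\mathbf 1_{\{\rho_n>l,\,v_l\le R\}}\big\|_{L^2(Q_T)}\le Cl^{-1/16}.
\]
Letting $l\to\infty$ proves \eqref{ren}, with its initial datum. As for any renormalized solution in $L^\infty(0,T;L^{9/8})$, it follows that $\rho\in C([0,T];L^1(\Omega))$; see \cite{DL} and \cite[Chapter 4]{F}.

Now let $b_l(z)=-z\int_z^\infty T_l(s)s^{-2}ds$. This function is convex, bounded and constant for $z\ge3l$, and $zb_l'-b_l=T_l$. It is admissible in \eqref{ren}, as one sees by using $b_l(\cdot+\ve)$ and letting $\ve\to0$. Integrate \eqref{ren} in space for $\rho_n$ and for $\rho$, subtract, and use \eqref{evf}. For a.e.\ $t$ we obtain
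\[
\int_\Omega\big(\overline{b_l(\rho)}-b_l(\rho)\big)(t)\,dx+\frac1{\lambda+2\mu}\int_0^t\!\!\int_\Omega\Theta_l\,dx\,ds=\int_0^t\!\!\int_\Omega\big(T_l(\rho)-\overline{T_l(\rho)}\big)\div u\,dx\,ds.
\]
The first term is nonnegative by convexity. So \eqref{osc2} implies that $\Theta_l\to0$ in $L^1(Q_T)$. By Fatou's lemma,
\[
\iint(p(y)-p(z))(y-z)\,d\mathsf Y(y)\,d\mathsf Y(z)=0\qquad\text{a.e.\ in }Q_T.
\]
Since $p$ is strictly increasing, $\mathsf Y$ is a Dirac mass. Thus $\rho_n\to\rho$ in $L^1(Q_T)$, and $\overline{p(\rho)}=p(\rho)$.

\begin{proof}[End of the proof of Theorem~\ref{main}]
The assertions about $c_j$ and $\Phi$ were proved in Subsection~\ref{S35}, and those about the continuity equation were proved above. The momentum equation \eqref{mom}, with datum $m_0$, follows from \eqref{fF}, \eqref{ionlim}, \eqref{conv}, \eqref{plim} and the identity $\overline{p(\rho)}=p(\rho)$. The bounds in the definition of a solution follow from \eqref{unif}.

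Finally, take $\chi\equiv1$ in \eqref{toten} and integrate against a nonnegative test function of $t$. By Subsection~\ref{S31}, the initial energies tend to $E(0)$. The work term converges by \eqref{ionlim}, and the terms $\ell_jc_{j,n}$ converge in $L^1(Q_T)$. We discard the artificial pressure and use $\sigma_k\ge\sigma$. The remaining terms are convex, hence weakly lower semicontinuous, in $(\rho,\rho u,c,\Phi,\nabla u,g)$. This gives \eqref{energy} for a.e.\ $t$.
\end{proof}

\end{document}
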